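\documentclass[envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zp}{\mathcal{Z}{+}}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\HOCAm}[1]{\ensuremath{#1\text{-}\mathsf{HOCA}^{-}}}
\newcommand{\HOCAp}[1]{\ensuremath{#1\text{-}\mathsf{HOCA}^{+}}}
\newcommand{\ETIME}[1]{\ensuremath{#1\text{-}\mathbf{EXPTIME}}}
\newcommand{\ESPACE}[1]{\ensuremath{#1\text{-}\mathbf{EXPSPACE}}}
\newcommand{\PTIME}{\ensuremath{\mathbf{P}}}
\newcommand{\PSPACE}{\ensuremath{\mathbf{PSPACE}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\push}[1]{\mathsf{push}_{#1}}
\newcommand{\stay}[1]{\mathsf{stay}_{#1}}
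\newcommand{\TOP}[1]{\mathsf{top}_{#1}}
\newcommand{\down}[1]{\mathsf{down}_{#1}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{Reachability in Higher-Order Counters\\ via Horn Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Heu{\ss}ner and Kartzow determined the complexity of control state
reachability for level $k$ higher-order counter automata. The problem is
complete for $(k-2)$-fold exponential space if the topmost counter can be
tested for zero, and for $(k-2)$-fold exponential time if it cannot.
Alternation adds one exponential.

We give a short, self-contained proof that treats all four cases together. We
read automata as sets of Horn rules. For the upper bounds, one construction
removes the pushdown levels, and a model of the remaining rules is just a
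sequence of sets. For the lower bounds, we represent a large number by the
number of occurrences of a stack symbol and recover its bits by recursion. No
complexity result on pushdown or counter automata is assumed. We also make
precise the convention on universal branching that the alternating case
without $0$-test requires.
\end{abstract}

\section{From Higher-Order Counters to Horn Rules and Back}

A higher-order pushdown automaton \cite{Maslov76} stores a pushdown of
pushdowns, nested to some depth $k$. If the innermost pushdowns are counters,
we obtain the higher-order counter automata studied by Slaats \cite{Slaats12}
and by Heu{\ss}ner and Kartzow \cite{HK13}. We write \HOCAp{k} for the variant
with a $0$-test and \HOCAm{k} for the variant without. The main result of
\cite{HK13} (Theorems~13 and~14 there) is that control state reachability is
\ESPACE{(k-2)}-complete for the former and \ETIME{(k-2)}-complete for the
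latter, and one exponential harder for alternating automata.\footnote{Let
$\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The classes \ETIME{j} and
\ESPACE{j} are given by the deterministic time and space bounds
$\exp_j(n^{O(1)})$. For $j=0$ they are \PTIME{} and \PSPACE. The level $k$ is
fixed, and hardness refers to logspace reductions.}

The proof in \cite{HK13} has several sources. It passes back and forth between
reachability and membership for two-way automata with an auxiliary worktape,
so that Engelfriet's trade-offs between pushdowns, space and alternation
\cite{Engelfriet91} apply. One base case is the \PSPACE{} bound for alternating
one-counter automata, taken from the literature (cf.~\cite{Serre06,Goller08}).
The other is a polynomial algorithm for \HOCAm{2}, which rests on bounds for
the counter values and stack heights of returns and loops and on repeated calls
to a pushdown reachability algorithm. The time lower bound is inherited from
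Engelfriet's theorem on higher-order pushdowns.

We replace all of this by five short lemmas on Horn rules. The only theorem we
import is Savitch's $\mathbf{NPSPACE}=\PSPACE$ \cite{Savitch70}. Two points
account for most of the saving.

First, the upper bounds need no surgery on runs. The least model of a set of
Horn rules is contained in every model, so each step only requires us to write
down a model. In this way one construction removes a pushdown level, both from
nondeterministic and from alternating automata (Lemma~\ref{lem:remove}). Over a
single counter, a model is a sequence of sets subject to a local condition. It
can be guessed in polynomial space, and without the $0$-test the least one
becomes constant after linearly many steps (Lemma~\ref{lem:counter}).

Second, the lower bounds never write a binary number or a machine configuration
on the stack. Two cyclic registers suffice to describe a Turing machine
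(Lemma~\ref{lem:tm}). To decrement such a register we push one symbol. To test
it for zero we compute the bits of the number of these symbols, which takes
only an exponentially smaller register (Lemma~\ref{lem:shrink}). In particular,
we do not need the nested counters with their well-formedness, equality and
successor tests that Cachat and Walukiewicz \cite{CW07} use in their direct
hardness proof for higher-order pushdown games. A last pushdown level then
replaces alternation (Lemma~\ref{lem:linear}).

Most ingredients have predecessors. The plan of trading one level for one
exponential or for alternation is Engelfriet's, and
Lemmas~\ref{lem:remove}, \ref{lem:shrink} and~\ref{lem:linear} take the place of
his trade-offs. Recording a set of admissible return states is familiar from
pushdown games \cite{Walukiewicz01,CHMOS08}. Periodic models of Horn rules with
a successor function, and the tractability of increasing ones, occur in the
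work of Chomicki and Imieli\'nski \cite{CI88,Chomicki90}. Stabilisation by
monotonicity is also the idea behind the level~$2$ algorithm of \cite{HK13}.
As in \cite{HK13}, we follow Jan\v{c}ar and Sawa \cite{JS07} in evaluating the
cells of a computation backwards with a counter as clock. Handling a number
through a procedure for its bits is the idea of Jones's counting modules
\cite{Jones01}. Our contribution is the reduced form of these steps, above all
of Lemma~\ref{lem:shrink}, and the resulting complete proof.

One statement of \cite{HK13} needs a qualification. In our definition, a
universal state fails if one of its enabled transitions has an undefined
operation. The appendix of \cite{HK13} ignores such transitions instead. This
lets universal branching simulate a $0$-test, so the time bound for
\emph{alternating} \HOCAm{k} cannot hold under that reading unless time and
space classes coincide. Section~\ref{sec:conventions} settles the complexity
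for that reading too. The other three cases are unaffected. The separate
results of \cite{HK13} on regular sets of configurations and on language
hierarchies are not our subject.

\section{Formal Model of Counters and Programs}

\subsection{Storage Types and Automata}

We work with the model of \cite{HK13}, which follows \cite{Engelfriet91}.

\begin{definition}
A \emph{storage type} $\St=(X,T,F,x_0)$ consists of a set $X$ of
configurations, a finite set $T$ of tests $X\to\{\true,\false\}$, a finite set
$F$ of partial operations $X\to X$ including $\id$, and an initial
configuration $x_0$.
\end{definition}

The \emph{counter} $\Z$ has configurations $\N$, starts at $0$, and has no
tests. Its operations are $\id$, $\inc$ and $\dec$, the last being undefined at
$0$. The type $\Zp$ has in addition the test $\zero$, which holds exactly at
$0$.

Let $\Sigma=\{\bot,0,1\}$. The \emph{pushdown} $\Pd(\St)$ has configurations
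$(\Sigma\times X)^+$ and starts at $(\bot,x_0)$. At a stack $w(\sigma,x)$, the
test $\TOP{\tau}$ checks $\sigma=\tau$, and each $t\in T$ is available as a
test of $x$. For $f\in F$ and $\tau\in\Sigma$, the operations $\stay{f}$,
$\push{\tau,f}$ and $\pop$ map this stack to
\[
 w(\sigma,f(x)),\qquad w(\sigma,x)(\tau,f(x)),\qquad\text{and}\qquad w,
\]
respectively. The first two are defined iff $f(x)$ is, and the third iff
$w\neq\varepsilon$. The identity is $\stay{\id}$.

\begin{definition}
An \emph{$\St$ automaton} has finitely many states, among them $q_0$ and $q_f$,
and transitions $(p,R,q,f)$ with states $p,q$, $R\in\{\true,\false\}^T$ and
$f\in F$. Such a transition is \emph{enabled} at $(p,x)$ if $R$ lists the test
results at $x$. If also $f(x)$ is defined, it is \emph{executable} and leads to
$(q,f(x))$. \emph{Control state reachability} asks whether $(q_0,x_0)$ can reach
a configuration with state $q_f$.
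\end{definition}

\begin{definition}\label{def:alt}
In an \emph{alternating} automaton each state is existential or universal. The
\emph{winning} configurations form the least set that contains $(p,x)$ whenever
\begin{itemize}
\item $p=q_f$, or
\item $p$ is existential and an executable transition leads to a winning
  configuration, or
\item $p$ is universal, some transition is enabled, and every enabled
  transition is executable and leads to a winning configuration.
\end{itemize}
\emph{Alternating reachability} asks whether $(q_0,x_0)$ is winning.
\end{definition}

A \HOCAm{k} is a $\Pd^{k-1}(\Z)$ automaton, and a \HOCAp{k} is a
$\Pd^{k-1}(\Zp)$ automaton. We prove the following.

\begin{theorem}[\cite{HK13}]\label{thm:main}
\begin{enumerate}
\item For $k\geq2$, control state reachability is \ETIME{(k-2)}-complete for
  \HOCAm{k} and \ESPACE{(k-2)}-complete for \HOCAp{k}.
\item For $k\geq1$, alternating reachability is \ETIME{(k-1)}-complete for
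  \HOCAm{k} and \ESPACE{(k-1)}-complete for \HOCAp{k}.
\end{enumerate}
\end{theorem}

\subsection{Horn Programs}

\begin{definition}
An \emph{$\St$-program} consists of a finite set $Q$ of predicates, a goal
$g\in Q$, and finitely many rules
\[
 p\leftarrow\theta\wedge q_1[f_1]\wedge\dots\wedge q_m[f_m]\qquad(m\geq0),
\]
where $p,q_i\in Q$, $f_i\in F$, and the guard $\theta$ is a conjunction of
tests and negated tests. It is \emph{linear} if $m\leq1$ in every rule.

Given $M:X\to2^Q$, the \emph{atom} $q[f]$ is true at $x$ if $f(x)$ is defined
and $q\in M(f(x))$. We call $M$ a \emph{model} if $p\in M(x)$ whenever the body
of a rule for $p$ is true at $x$. A predicate \emph{holds} at $x$ if it belongs
to $M(x)$ for the least model $M$, that is, if it has a finite derivation
there. The program \emph{accepts} if $g$ holds at $x_0$.
\end{definition}

We write $q$ for $q[\id]$ and call two programs \emph{equivalent} if both
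accept or neither does. Any part of a body can be replaced by a fresh predicate
that has this part as the body of its only rule. Thus we may split long bodies,
and we may use a sequence of operations in an atom.

Programs are merely a notation for automata. Given an automaton, take its
states as predicates, $q_0$ as goal, and the rule $q_f\leftarrow\true$. Write
$p\leftarrow R\wedge q[f]$ for each transition $(p,R,q,f)$ of an existential
state. For a universal state $p$, join the transitions with the same $R$ into
one rule. Conversely, the predicates of a program become existential states. A
rule with no atom becomes an $\id$-transition to $q_f$, and a rule with one
atom becomes an ordinary transition, in both cases for each $R$ satisfying the
guard. A rule with $m\geq2$ atoms leads to a new universal state, which
branches by $\id$-transitions into $m$ existential states, each executing one
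atom. Both translations run in logspace. Hence \emph{alternating reachability
is acceptance of programs, and control state reachability is acceptance of
linear programs}.

\section{Upper Bounds for \HOCAm{k} and \HOCAp{k}}\label{sec:upper}

This section establishes the containment half of Theorem~\ref{thm:main} in the
following form.

\begin{proposition}\label{prop:upper}
Let $j\geq0$. Acceptance of $\Pd^j(\Z)$-programs and of linear
$\Pd^{j+1}(\Z)$-programs is in \ETIME{j}. With $\Zp$ in place of $\Z$, both
problems are in \ESPACE{j}.
\end{proposition}

\subsection{Removing a Pushdown}

The part of a stack below the top entry matters only through the predicates
that hold there. We move this information into the predicates.

\begin{lemma}\label{lem:remove}
From a $\Pd(\St)$-program $\Pi$ of size $n$ we can compute an equivalent
$\St$-program $\Pi'$ in time $2^{O(n)}$, and in polynomial time if $\Pi$ is
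linear.
\end{lemma}

\begin{proof}
Using fresh predicates, and preserving linearity, we may assume that each rule
has one of the forms
\[
 \text{(a) }p\leftarrow\theta\wedge\textstyle\bigwedge_i q_i[\stay{f_i}],\qquad
 \text{(b) }p\leftarrow q[\pop],\qquad
 \text{(c) }p\leftarrow q[\push{\tau,f}].
\]
Below, $U$ and $V$ range over all subsets of $Q$ in the general case, and over
the subsets with at most one element in the linear case. The predicates of
$\Pi'$ are the triples $\pr{p,\sigma,U}$, to be read as ``$p$ holds with top
symbol $\sigma$ if all of $U$ holds below the top entry''. The goal is
$\pr{g,\bot,\emptyset}$. For all $\sigma,U,V$, the three forms give the rules
\begin{align*}
 \text{(a$'$)}\quad\pr{p,\sigma,U}&\leftarrow
   \theta_\sigma\wedge\textstyle\bigwedge_i\pr{q_i,\sigma,U}[f_i],\\
 \text{(b$'$)}\quad\pr{p,\sigma,U}&\leftarrow\true
   \qquad\text{provided that }q\in U,\\
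 \text{(c$'$)}\quad\pr{p,\sigma,U}&\leftarrow
   \pr{q,\tau,V}[f]\wedge\textstyle\bigwedge_{v\in V}\pr{v,\sigma,U}.
\end{align*}
Here $\theta_\sigma$ arises from $\theta$ by evaluating the outermost
$\mathsf{top}$ tests on $\sigma$, and the rule is dropped if this makes
$\theta$ false. The time bounds are clear. Let $M$ and $M'$ be the least models
of $\Pi$ and $\Pi'$, and put $M(\varepsilon)=\emptyset$.

\smallskip\noindent\emph{If $\Pi'$ accepts, so does $\Pi$.} Let
\[
 K'(x)=\{\pr{p,\sigma,U}\mid p\in M(w(\sigma,x))\text{ for all }
 w\in(\Sigma\times X)^*\text{ with }U\subseteq M(w)\}.
\]
To see that $K'$ is a model of $\Pi'$, take a rule for $\pr{p,\sigma,U}$ whose
body is true at $x$ in $K'$, and any $w$ with $U\subseteq M(w)$. In case
(a$'$), the body of (a) is true at $w(\sigma,x)$. In case (b$'$), we have
$q\in M(w)$, so $w\neq\varepsilon$ and (b) applies. In case (c$'$), we get
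first $V\subseteq M(w(\sigma,x))$ and from this
$q\in M(w(\sigma,x)(\tau,f(x)))$, so (c) applies. In each case
$p\in M(w(\sigma,x))$. Thus $M'\subseteq K'$, and the claim follows by taking
$w=\varepsilon$.

\smallskip\noindent\emph{If $\Pi$ accepts, so does $\Pi'$.} Define $K$ by
induction on the height, with $K(\varepsilon)=\emptyset$ and
\[
 K(w(\sigma,x))=\{p\mid\pr{p,\sigma,U}\in M'(x)
 \text{ for some $U$ admissible for $w$}\}.
\]
Here \emph{admissible for $w$} means $U=K(w)$ in the general case, and
$U\subseteq K(w)$ with $|U|\leq1$ in the linear case. To see that $K$ is a model
of $\Pi$, take a rule whose body is true at $w(\sigma,x)$ in $K$.
\begin{itemize}
\item[(a)] A single admissible $U$ satisfies $\pr{q_i,\sigma,U}\in M'(f_i(x))$
  for all $i$, because there is only one admissible set or at most one atom.
  Apply (a$'$).
\item[(b)] As $q\in K(w)$, some admissible $U$ contains $q$. Apply (b$'$).
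\item[(c)] We have $\pr{q,\tau,V}\in M'(f(x))$ for some $V$ admissible for
  $w(\sigma,x)$, so $V\subseteq K(w(\sigma,x))$. A single $U$ admissible for $w$
  satisfies $\pr{v,\sigma,U}\in M'(x)$ for all $v\in V$, because there is only
  one admissible set or $|V|\leq1$. Apply (c$'$).
\end{itemize}
In each case $p\in K(w(\sigma,x))$. Thus $M\subseteq K$. Since only $\emptyset$
is admissible for $\varepsilon$, the claim follows.\qed
\end{proof}

\subsection{Programs over One Counter}

\begin{lemma}\label{lem:counter}
Acceptance is in \PSPACE{} for $\Zp$-programs and in \PTIME{} for
$\Z$-programs.
\end{lemma}

\begin{proof}
Let $n=|Q|$. A model is a sequence $M_0,M_1,\dots$ of subsets of $Q$ with
\begin{equation}\label{eq:local}
 H_0(M_0,M_1)\subseteq M_0\qquad\text{and}\qquad
 H(M_{i-1},M_i,M_{i+1})\subseteq M_i\quad\text{for all }i\geq1,
\end{equation}
where $H_0$ and $H$ collect the heads of the rules whose bodies are true at $0$
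and at a positive value, respectively. Both maps are monotone, and $H$ does not
depend on $i$.

The program rejects iff it has a model with $g\notin M_0$. We guess such a
sequence, remembering only the last three sets, and check \eqref{eq:local} up
to $i=4^n$. This suffices: by then some pair $(M_i,M_{i+1})$ has repeated, so
an initial part of the sequence extends periodically to a model. Savitch's
theorem gives the first claim.

Now suppose that there is no $0$-test, and let $M$ be the least model. Since
$H_0(V,W)\subseteq H(U,V,W)$ for all $U,V,W$, the shifted sequence
$M_1,M_2,\dots$ is a model too. Hence $M_i\subseteq M_{i+1}$ for all $i$, and
so $M_c=M_{c+1}$ for some $c\leq n$. The sequence
$M_0,\dots,M_c,M_c,M_c,\dots$ is again a model: the conditions for $i\leq c$ are
unchanged, and the others follow from
\[
 H(M_c,M_c,M_c)\subseteq H(M_c,M_{c+1},M_{c+2})\subseteq M_{c+1}=M_c .
\]
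By minimality, $M$ is constant from $c$ on. It is therefore the least solution
of \eqref{eq:local} for $i\leq n+1$ with $M_n$, $M_{n+1}$ and $M_{n+2}$
identified. We compute this solution by starting with empty sets and adding
missing heads, which happens at most $n(n+1)$ times.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:upper}]
For a linear program, first remove one level in polynomial time. Then $j$
applications of Lemma~\ref{lem:remove} produce, in time $\exp_j(n^{O(1)})$, an
equivalent program over $\Z$ or $\Zp$. Apply Lemma~\ref{lem:counter}.\qed
\end{proof}

\section{Lower Bounds for \HOCAm{k} and \HOCAp{k}}\label{sec:lower}

We now show that these bounds are optimal.

\begin{proposition}\label{prop:lower}
Each of the four problems in Proposition~\ref{prop:upper} is hard for the class
given there.
\end{proposition}

An \emph{$\St$-program with registers} has, besides its storage $\St$, two
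registers $r_0,r_1\in\{0,\dots,N-1\}$ that are initially $0$. For $c\in\{0,1\}$
it may use the test $r_c=0$ and the operation $\down{c}$, which subtracts $1$
from $r_c$ modulo $N$. Operations of $\St$ leave the registers unchanged. The
number $N$ is not part of the program, and we speak of acceptance
\emph{modulo~$N$}.

We shall twice turn a recursion into rules. Suppose that some functions with
finite ranges are defined on a set $Y$ of configurations by a well-founded
recursion with clauses
\[
 \text{if $\theta$ holds at $x$, then }
 \varphi(x)=\beta\bigl(\varphi_1(f_1(x)),\dots,\varphi_m(f_m(x))\bigr).
\]
For each $\varphi$ and $x\in Y$, exactly one clause is to apply, and its
arguments $f_i(x)$ are to be defined and in $Y$. For each clause and all values
$a_1,\dots,a_m$ we write the rule
\[
 \pr{\varphi=\beta(a_1,\dots,a_m)}\leftarrow
 \theta\wedge\textstyle\bigwedge_i\pr{\varphi_i=a_i}[f_i].
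\]
By induction along the recursion, the predicate $\pr{\varphi=a}$ holds at
$x\in Y$ iff $\varphi(x)=a$. In both applications $m\leq3$ and the ranges have
constant size.

\subsection{Turing Machines and Registers}

Fix a deterministic Turing machine $\TM$ that always halts and has one tape,
with cells $0,1,\dots$, whose left end it never leaves.

\begin{lemma}\label{lem:tm}
From a word $u$ we can compute in logspace a $\Z$-program and a $\Zp$-program,
both with registers, with the following property. Let $s$ be the time (for the
first program) or the space (for the second) used by $\TM$ on $u$. For every
$N\geq|u|+s+3$, the program accepts modulo $N$ iff $\TM$ accepts $u$.
\end{lemma}

\begin{proof}
As usual, we attach the state to the scanned cell and let halting
configurations repeat. The next content of a cell is then a fixed function
$\delta$ of the cell and its two neighbours. By the choice of $N$, we may close
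the tape into a cycle of $N$ cells without affecting the computation. Let
$A(t,i)$ be the content of cell $i-t\bmod N$ at time $t$. Because of this
shift, only decrements occur in the recursion
\[
 A(t,i)=\delta\bigl(A(t-1,i-2),\,A(t-1,i-1),\,A(t-1,i)\bigr)\qquad(t>0),
\]
where the second argument is taken modulo $N$. Let $a_0a_1\dots$ be the initial
configuration, so that $a_l$ is blank for $l>|u|$. Then $A(0,i)=I_0(i)$, where
the functions $I_l(i)=a_{l+i}$ are given as follows: $I_{|u|+1}$ is constantly
blank, and for $l\leq|u|$,
\[
 I_l(0)=a_l,\qquad I_l(i)=I_{l+1}(i-1)\quad(0<i<N).
\]

We keep $i$ in $r_0$. We keep $t$ in $r_1$ in the first program, and in the
counter with $0$-test in the second. Turn the recursion into rules, and add
$g\leftarrow\pr{A=a}$ for each cell content $a$ that carries the accepting
state. Finally add $g\leftarrow g[\down0]$, together with
$g\leftarrow g[\down1]$ in the first program and $g\leftarrow g[\inc]$ in the
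second. The first program accepts iff $A(t,i)$ carries the accepting state for
some $i<N$ and $t<N$. The second accepts iff this happens for some $i<N$ and
$t\in\N$. In both cases this says that $\TM$ accepts $u$.\qed
\end{proof}

\subsection{Counting Stack Symbols}

One pushdown level makes the registers exponentially smaller.

\begin{lemma}\label{lem:shrink}
From an $\St$-program $\Pi$ with registers we can compute in logspace a
$\Pd(\St)$-program $\Pi'$ with registers such that, for every $N\geq1$, $\Pi$
accepts modulo $2^N$ iff $\Pi'$ accepts modulo $N$.
\end{lemma}

\begin{proof}
We only consider stacks $w$ that carry $\bot$ in the bottom entry and in no
other. Let $h_c(w)$ be the number of entries with symbol $c\in\{0,1\}$. The
stack $w$ \emph{represents} the configuration of $\Pi$ whose $\St$-component is
the one in the top entry of $w$, and whose registers are
$r_c=-h_c(w)\bmod2^N$. The initial stack represents the initial configuration,
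$\stay{f}$ simulates $f$, and $\push{c,\id}$ simulates $\down{c}$. It remains to
simulate the test $r_c=0$, that is, to decide whether $2^N$ divides $h_c(w)$.

Fix $c$. For $0\leq i<N$, let $B(i,w)$ be the bit of weight $2^i$ in $h_c(w)$,
and let $D(i,w)$ be the truth value of ``$2^i$ divides $h_c(w)$''. Passing from
$h-1$ to $h$ flips this bit iff $2^i$ divides $h$. Therefore
\begin{align*}
 D(i,w)&=\begin{cases}
   1&\text{if }i=0,\\
   D(i-1,w)\wedge\neg B(i-1,w)&\text{if }i>0,
 \end{cases}\\
 B(i,w)&=\begin{cases}
   0&\text{if the top symbol is }\bot,\\
   B(i,\pop(w))&\text{if the top symbol is }1-c,\\
   B(i,\pop(w))\oplus D(i,w)&\text{if the top symbol is }c.
 \end{cases}
\end{align*}
This recursion is well-founded: order the calls by the height of $w$, then by
$i$, and then put $D$ before $B$. Finally let
\[
 E_c(i,w)=D(i-1\bmod N,\,w)\wedge\neg B(i-1\bmod N,\,w).
\]
Then $E_c(0,w)=1$ iff $2^N$ divides $h_c(w)$. We keep $i$ in the register $r_0$
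of $\Pi'$ and turn these equations into rules, for both values of $c$. The rules
do not depend on $N$.

The other rules of $\Pi'$ are those of $\Pi$, with $\stay{f}$ for each
operation $f$ of $\St$, with $\push{c,\id}$ for $\down{c}$, and with the atoms
$\pr{E_c=1}$ and $\pr{E_c=0}$ for the conditions $r_c=0$ and $r_c\neq0$. The
goal is the same. These rules leave the registers of $\Pi'$ at $0$, where the
new atoms give the correct test results. By induction on derivations, in both
directions, a predicate of $\Pi$ holds in $\Pi'$ at $w$ with registers $0$ iff
it holds in $\Pi$ at the configuration represented by $w$.\qed
\end{proof}

\subsection{Removing Alternation}

The last step is the usual depth-first evaluation of Horn rules.

\begin{lemma}\label{lem:linear}
From an $\St$-program we can compute in logspace an equivalent linear
$\Pd(\St)$-program.
\end{lemma}

\begin{proof}
We describe a $\Pd(\St)$ automaton. Assume that the predicates are $1,\dots,n$
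and that each rule has at most one atom or is of the form
$p\leftarrow q\wedge q'$. The main states are the predicates, and the initial
state is $g$. In a main state $p$, the stack symbols spell a word
$\bot\,10^{p_1}\cdots10^{p_m}$. Let $y_0$ be the $\St$-configuration in the
bottom entry, and $y_i$ the one in the last entry of the block $10^{p_i}$. This
configuration stands for the list of obligations
\[
 (p_1,y_0),\ \dots,\ (p_m,y_{m-1}),\ (p,y_m).
\]
The automaton chooses a rule for $p$ and checks its guard.
\begin{itemize}
\item For $p\leftarrow\theta\wedge q[f]$, it applies $\stay{f}$ and enters $q$.
\item For $p\leftarrow q\wedge q'$, it pushes the block $10^{q'}$, using the
  operations $\push{\sigma,\id}$, and enters $q$.
\item For $p\leftarrow\theta$, it enters $q_f$ if the top symbol is $\bot$.
  Otherwise it pops the last block, counts its zeros in the control state, and
  enters $p_m$.
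\end{itemize}
Each move replaces the last obligation by the premises of a rule for it, and
$q_f$ is entered exactly when the list becomes empty. A list can be emptied in
this way iff all its obligations have finite derivations. The initial list is
$(g,x_0)$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:lower}]
Let $\TM$ decide a language in \ETIME{j} or in \ESPACE{j}, and let $\St$ be
$\Z$ or $\Zp$ accordingly. There is a polynomial $\pi$ such that
$N=\exp_j(\pi(|u|))$ meets the bound of Lemma~\ref{lem:tm} for every input $u$.
Apply that lemma, and then Lemma~\ref{lem:shrink} $j$ times. We obtain a
$\Pd^j(\St)$-program with registers that accepts modulo $\pi(|u|)$ iff $\TM$
accepts $u$. Its registers take only $\pi(|u|)^2$ pairs of values, so we can
store them in the predicates. This gives an ordinary $\Pd^j(\St)$-program,
which Lemma~\ref{lem:linear} turns into a linear $\Pd^{j+1}(\St)$-program. We
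have composed a fixed number of logspace reductions.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Use Propositions~\ref{prop:upper} and~\ref{prop:lower}, for linear programs
with $j=k-2$ in part~1 and for arbitrary programs with $j=k-1$ in part~2.\qed
\end{proof}

\section{Back to Automata: Undefined Operations}\label{sec:conventions}

In Appendix~B of \cite{HK13}, a universal configuration is winning if it has an
executable transition and all its \emph{executable} transitions lead to winning
configurations. We call this the \emph{lenient} convention.\footnote{Uezato
\cite[Sect.~2]{Uezato26} reports that a corrigendum to \cite{Engelfriet91}
repairs the alternation convention of that paper. We have not seen the
corrigendum and claim no priority for noticing that the convention matters.}
It leaves the result for \HOCAp{k} intact, but makes the $0$-test redundant.

\begin{proposition}
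Let $k\geq1$. Under the lenient convention, alternating reachability is
\ESPACE{(k-1)}-complete both for \HOCAp{k} and for \HOCAm{k}.
\end{proposition}

\begin{proof}
For containment, add a copy $\bot'$ of $\bot$ to $\Sigma$. At every level, let
the automaton push $\bot'$ instead of $\bot$ and treat the two symbols alike.
In reachable configurations, $\bot$ now marks exactly the bottom of each
pushdown. Together with the $0$-test, the test results thus determine which
operations are defined. Delete each transition $(p,R,q,f)$ for which $R$ says
that $f$ is undefined. The two conventions agree on the resulting automaton.
Proposition~\ref{prop:upper} applies, since its proof works for any fixed
alphabet $\Sigma$.

For hardness, recall that our translation of programs into automata gives
universal states only $\id$-transitions, on which the conventions agree. This
settles \HOCAp{k}. For \HOCAm{k}, let $d$ be the operation that decrements the
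topmost counter. Before translating, replace each condition $\neg\zero$ by the
atom $e[d]$, where $e\leftarrow\true$, and each condition $\zero$ by a new atom
$z$. In the automaton, make $z$ a universal state with an $\id$-transition to
$q_f$ and a $d$-transition to a state without transitions. Under the lenient
convention, $z$ is winning iff $d$ is undefined, that is, iff the topmost
counter is $0$.\qed
\end{proof}

\section{Future Work}

Our argument decides reachability from the initial configuration. For
\HOCAm{2}, Heu{\ss}ner and Kartzow also compute in polynomial time a tree
automaton for the predecessors or successors of a regular set, building on the
tree-automatic presentation of \cite{Kartzow13}. It would be interesting to
obtain such an automaton directly from the least model in
Lemma~\ref{lem:counter}.

\end{document}
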